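\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\mk}{\mathfrak{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\be}{\mathfrak{b}}
\newcommand{\ml}{\mathfrak{l}}
\newcommand{\md}{\mathfrak{d}}
\newcommand{\ep}{\epsilon}
\newcommand{\sph}{\mathrm{sph}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}

\numberwithin{equation}{section}

\begin{document}

\title[Beyond the classical reflection equation]{Commuting reflection Hamiltonians beyond the classical reflection equation}
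\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schrader proved that the $K$-bi-invariant functions on a coboundary Poisson-Lie group $G$ Poisson commute if $K$ is the fixed subgroup of a finite order automorphism solving the classical reflection equation. For complex reductive $G$ we replace this sufficient condition by a necessary and sufficient one, valid for every coboundary structure and every reductive coisotropic subgroup $K$. For simple $G$ we list the cases in which the functions commute although the reflection equation fails. There are six, and all of them occur.
\end{abstract}
\maketitle

\section{Introduction}
Many integrable systems owe their commuting Hamiltonians to the fact that class functions on a coboundary Poisson-Lie group $(G,r)$ are in involution \cite{STS}. Schrader \cite[Theorem 2]{Sch} found the counterpart of this fact for systems with a boundary. Suppose that $K$ is the fixed subgroup of a finite order automorphism $\sigma$ obeying the \emph{classical reflection equation}
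$$
\big((\sigma-1)\otimes(\sigma-1)\big)(r)=0 .
$$
Then the $K$-bi-invariant functions on $G$, called \emph{reflection Hamiltonians}, Poisson commute. We may take $r$ to be skew. If $\bar r$ is its image in $\wedge^2(\g/\mk)$, the equation reads $\bar r=0$, and in this form it makes sense for any subgroup. The bi-invariant functions are closed under the bracket as soon as $\bar r$ is $\mk$-invariant, that is, as soon as $\mk$ is a coideal Lie subalgebra.

In this paper we determine exactly when they commute, for $G$ and $K$ complex reductive. No automorphism is assumed, and $r$ need not be factorizable. We attach to $X=G/K$ a canonical spherical subvariety $X_{\sph}$. Our main result, Theorem \ref{main}, says that $\bC[K\backslash G/K]$ is Poisson commutative if and only if $\bar r$ is tangent to $X_{\sph}$ and a skew form which $\bar r$ induces on highest weights is unchanged by duality. Both conditions are linear in $r$, and the reflection equation is their trivial solution. For factorizable $r$, commutativity forces $X$ itself to be spherical (Theorem \ref{fact}). For simple $G$, the pairs $(\g,\mk)$ which admit commuting reflection Hamiltonians with $\bar r\neq0$ are precisely the Hermitian symmetric pairs and
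\begin{gather*}
(\mf{so}_{2n+1},\mf{gl}_n),\qquad(\mf{sp}_{2n},\bC\oplus\mf{sp}_{2n-2}),\\
(\mf{so}_8,G_2),\qquad(G_2,\mf{sl}_3),\qquad(\mf{sl}_{2n+1},\mf{sp}_{2n}),
\end{gather*}
see Theorem \ref{simple}. Schrader's sufficient condition also applies to non-reductive groups and loop groups, about which we prove nothing new.

\bigskip

The closest earlier result known to us is \cite[Proposition 5]{Sch}, where the transfer matrices of an involution are shown to commute for any invariant $\bar r$. Reshetikhin and Schrader \cite{RS} later proved superintegrability on generic leaves for the Cartan involution of a split group. On the quantum side, the bi-invariant functions commute for quantum symmetric pairs \cite{Le}, but not for odd dimensional quantum spheres \cite{Fl}. Sphericity alone is therefore not the answer, in contrast with the situation for invariant functions on $T^*X$ \cite{GS,Kn}. Our main tools are Drinfeld's Lagrangian subalgebras \cite{Dr,KM}, their classification by Karolinsky and Delorme \cite{Ka,De}, and results of Knop and Panyushev on generic stabilizers \cite{Kn,Pa}.

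\bigskip

Section 2 contains background, and section 3 states the criterion and gives some first reductions. Section 4 settles the factorizable case. In section 5 we prove two splitting results for isotropy representations, which are used in section 6 to treat arbitrary $r$. Section 7 contains the classification for simple groups, and section 8 gives examples.

\section{Coboundary structures and spherical spaces.}
Throughout, $G$ is a connected complex reductive group, $K$ is a reductive algebraic subgroup, and $o$ is the base point of $X=G/K$. The vanishing of a bracket is unaffected by finite extensions of integral domains. We therefore take $K$ connected and pass freely to finite covers. In particular, a direct sum decomposition of the pair $(\g,\mk)$ is regarded as a product decomposition of $X$.

Choose compact forms $K_c\subset G_c$, and an invariant form $\langle\,,\rangle$ on $\g$ which is positive on $\g_c$. Elements of $\g_c$ are called \emph{real}. Put $\m=\mk^\perp$. The form identifies $T_oX$ and $T_o^*X$ with $\m$, and skew tensors with skew operators. We write $gx$ for $\mathrm{Ad}_gx$, and use superscripts for centralizers and invariants.

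A coboundary Poisson-Lie structure on $G$ is given by $r^L-r^R$, where $r\in\wedge^2\g$ and $[[r,r]]$ is invariant. The last condition means that
\begin{equation}\label{cybe}
\langle[r\xi,r\eta],\zeta\rangle+\langle[r\eta,r\zeta],\xi\rangle+\langle[r\zeta,r\xi],\eta\rangle=-\langle t[\xi,\eta],\zeta\rangle
\end{equation}
for an operator $t$ which is scalar on each simple ideal. We set $t=1$ on the center, and use the word \emph{factorizable} when $t$ is invertible.

\begin{defn}
A \emph{bivector} on $X$ is a $G$-invariant bivector field $\pi$, identified with its value in $(\wedge^2\m)^K$. It is \emph{commutative} if the bracket of $\pi\oplus(-\pi)$ vanishes on $\bC[X\times X]^G$. It is \emph{quasi-Poisson} if, for some $t$, equation (\ref{cybe}) holds with $\pi$ in place of $r$ for all $\xi,\eta,\zeta\in\m$.
\end{defn}

Geometrically, the last condition says that the Schouten square of $\pi$ is a fixed multiple of the field $\phi_X$ induced through the action by $\phi=\langle t[\cdot,\cdot],\cdot\rangle\in\wedge^3\g$. For an algebraic version, let $\md=\g[\ep]=\g\oplus\ep\g$ with $\ep^2=t$, and give it the invariant form $(x+\ep\xi,y+\ep\eta)=\langle x,\eta\rangle+\langle y,\xi\rangle$. Following \cite{Dr,KM}, consider the Lagrangian subspace
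$$
\ml_\pi=\mk\oplus\{\pi\xi+\ep\xi:\xi\in\m\},\qquad \ml_\pi\cap\g=\mk .
$$
The form $([\cdot,\cdot],\cdot)$ on $\ml_\pi$ vanishes if an argument lies in $\mk$, and on the second summand it is the difference of the two sides of (\ref{cybe}). Thus $\pi$ is quasi-Poisson exactly when $\ml_\pi$ is a subalgebra.

If $\mk$ is a coideal Lie subalgebra, then $\bar r$ is a bivector. It is quasi-Poisson, since $r\xi-\bar r\xi\in\mk$ for $\xi\in\m$. The map $(g_1K,g_2K)\mapsto Kg_1^{-1}g_2K$ identifies $\bC[K\backslash G/K]$ with $\bC[X\times X]^G$, and its Poisson bracket with that of $\bar r\oplus(-\bar r)$. So our problem is to decide when $\bar r$ is commutative.

\bigskip

Let $V_\lambda$ be the irreducible module of highest weight $\lambda$, and $\lambda^*=-w_0\lambda$. The \emph{complexity} $\kappa(X)$ is the codimension of a generic Borel orbit, and $\rk X$ is the dimension of the span of the $\lambda$ with $V_\lambda^K\ne0$. The space $X$ is \emph{spherical} if $\kappa(X)=0$. This holds if and only if $\dim V_\lambda^K\le1$ for all $\lambda$, and then every $K$-eigenspace in $V_\lambda$ has dimension at most one \cite[\S25]{Ti}. We shall use twice the following observation. If a subalgebra $\h$ of a reductive Lie algebra spans it together with a Borel subalgebra $\be$, then the normalizer of $\h$ modulo $\h$ is solvable, being a subquotient of $\be$.

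For generic $v\in\m$ one has, by \cite{Kn,Pa} (see also \cite[\S\S8--9]{Ti}),
\begin{equation}\label{KP}
\begin{gathered}
{[\g^v,\g^v]}\subset\mk^v,\qquad \dim\g^v/\mk^v=\rk X,\\
\dim\m-\dim\mk/\mk^v=2\kappa(X)+\rk X .
\end{gathered}
\end{equation}
Suppose that $v$ is moreover real and small, and let $g=e^v$. Then $\mk\cap g\mk=\mk^v$, and $(o,go)$ lies on a principal $G_c$-orbit in $X_c\times X_c$, where $X_c=G_c/K_c$. The complexified conormal space of this orbit is $\m\cap g\m$, of dimension $2\kappa(X)+\rk X$. Generically the differentials of invariants span the conormal spaces. Hence $\pi$ is commutative if and only if
\begin{equation}\label{point}
\pi_o=\pi_{go}\quad\text{as skew forms on }\m\cap g\m
\end{equation}
for all such $g$. In that case the smooth $G_c$-invariant functions on $X_c\times X_c$ commute too.

\section{The commutativity criterion.}
The group $A=(N_G(K)/K)^\circ$, with Lie algebra $\m^K$, acts on $X$ by right translations. Let $Z_X$ be the identity component of the subgroup of $A$ acting by scalars on every $V_\lambda^K$. It is a central torus of $A$. Since
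$$
\bC[X\times X]^G=\bigoplus_\lambda V_{\lambda^*}^K\otimes V_\lambda^K,
$$
it is also the largest connected subgroup of $A$ whose diagonal action on this algebra is trivial. If $X$ is spherical, then $Z_X=A$.

A connected normal subgroup $H$ of $G\times Z_X$ has spherical orbit $Ho$ exactly when $\h=\h\cap\be+\h_o$ for a generic Borel subalgebra $\be$, where $\h_o$ is the stabilizer. This condition passes to sums of ideals, so there is a largest such $H$.

\begin{defn}
The orbit $X_{\sph}=Ho$ of this largest subgroup is the \emph{spherical part} of $X$.
\end{defn}

The multiplicity criterion shows that $X_{\sph}=X$ if and only if $X$ is spherical.

\begin{defn}
A bivector $\pi$ is \emph{balanced} if there are numbers $\beta(\lambda,\mu)$ such that
\begin{equation}\label{logcan}
\pi(da,db)=\beta(\lambda,\mu)\,ab
\end{equation}
for all highest weight functions $a,b\in\bC[X]$ of weights $\lambda,\mu$, and
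\begin{equation}\label{dual}
\beta(\lambda^*,\mu^*)=\beta(\lambda,\mu).
\end{equation}
\end{defn}

On a spherical space (\ref{logcan}) is automatic, because both sides are highest weight vectors of weight $\lambda+\mu$. We can now state the main result.

\begin{thm}\label{main}
Let $(G,r)$ be a connected complex reductive coboundary Poisson-Lie group, and let $K$ be a connected reductive subgroup such that $\mk$ is a coideal Lie subalgebra. Then $\bC[K\backslash G/K]$ is Poisson commutative if and only if
\begin{enumerate}
\item[(a)] $\bar r\in\wedge^2T_oX_{\sph}$, and
\item[(b)] $\bar r$ is balanced.
\end{enumerate}
Given (a), relation (\ref{logcan}) is automatic, so (b) reduces to (\ref{dual}).
\end{thm}

The proof is completed in section 6. We start with the necessity of (b). Let $R=\bigoplus_\lambda V_\lambda$ with the Cartan product. This is an integral domain on which $\g$ acts by derivations. For $\pi=\sum x_i\otimes y_i$ and $u,v\in R$, put $\{u,v\}=\sum(x_iu)(y_iv)$. Pairing with highest weight vectors of the dual modules identifies $R^K$ and this bracket with the span of the highest weight functions on $X$ and the bracket of $\pi$. It interchanges $\lambda$ and $\lambda^*$, which does not affect the notion of being balanced.

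\begin{prop}\label{lead}
A commutative bivector is balanced.
\end{prop}
\begin{proof}
Take nonzero $K$-fixed vectors $u,u',v,v'$ in $V_\lambda,V_{\lambda^*},V_\mu,V_{\mu^*}$. The component of type $\lambda+\mu$ in the bracket of the invariants $u'\otimes u$ and $v'\otimes v$ is a nonzero multiple of
$$
\{u',v'\}\otimes uv-u'v'\otimes\{u,v\}.
$$
If this vanishes, then $\{u,v\}/uv$ and $\{u',v'\}/u'v'$ are one and the same constant, which is therefore independent of the four vectors.
\end{proof}

The next statement lets us pass from $X$ to its spherical part.

\begin{prop}\label{normal}
Let $Z\subset Z_X$ be a torus preserving $\pi$, and let $H$ be a connected normal subgroup of $G\times Z$. Suppose that $M=Ho$ is spherical and that $\pi$ is tangent to it. Then (\ref{logcan}) holds. Moreover, regarding $M$ as an $H$-space,
\begin{enumerate}
\item[(i)] if $\pi|_M$ is commutative, so is $\pi$;
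\item[(ii)] if $\pi$ is balanced, so is $\pi|_M$;
\item[(iii)] if $\pi$ is quasi-Poisson, so is $\pi|_M$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $H'$ be a connected normal subgroup complementary to $H$. The $H$-orbits are the translates $h'M$ with $h'\in H'$, and $h'$ commutes with $H$ and preserves $\pi$. Elements of $\bC[X\times X]^G$ are $Z$-invariant, so they restrict to $H$-invariant functions on each $h_1'M\times h_2'M$. Their brackets can be computed there, which gives (i).

A highest weight function of weight $\lambda$ is a $Z$-eigenfunction whose character depends only on $\lambda$. It is thus a highest weight vector for $H$, of a weight $\rho(\lambda)$ with $\rho(\lambda^*)=\rho(\lambda)^*$. Relation (\ref{logcan}) holds on $M$, with numbers $\beta_M$ say. Hence it holds on $X$ with $\beta(\lambda,\mu)=\beta_M(\rho(\lambda),\rho(\mu))$. All $H$-orbits have the same dimension, so $M$ is closed, and every highest weight of $\bC[M]$ is some $\rho(\lambda)$. This gives (ii).

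For (iii), write $\phi=\phi_1+\phi_2$ with $\phi_1\in\wedge^3\h$ and $\phi_2\in\wedge^3\h'$. It suffices to show that $(\phi_2)_X=0$. The Schouten square of $\pi$ is tangent to $M$, so $(\phi_2)_X(o)$ lies in $\wedge^3(\h o\cap\h'o)$. Let $\mk_1\subset\h$ and $\mk_2\subset\h'$ be the projections of the stabilizer of $o$ in $\h\oplus\h'$. Then
$$
\h o\cap\h'o=\mk_2o\simeq\mk_2/\h'_o\simeq\mk_1/\h_o .
$$
The last algebra is reductive, and it is solvable because $M$ is spherical. So the orthogonal complement $\mf c$ of $\h'_o$ in $\mk_2$ is abelian; here we use an invariant form positive on the compact form of $\h'$. The trivector $(\phi_2)_X(o)$ is determined by the values of $\phi_2$ on triples of elements of $\mf c$, and these vanish.
\end{proof}

We finish this section with three elementary cases. Part (ii) combines the involutive case of \cite{Sch} with Gelfand's trick, and (iii) is close to the results of \cite{Pa2} on double flag varieties.

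\begin{prop}\label{easy}
\begin{enumerate}
\item[(i)] If $z\in\Lie Z_X$, then $z\cdot\pi$ is commutative for every bivector $\pi$.
\item[(ii)] Every bivector is commutative if $X$ is symmetric, or if $X$ is spherical and $w_0=-1$.
\item[(iii)] Suppose that $\mk=\g^\chi$ and that $\pi$ is the Kirillov-Kostant bivector of the orbit of $\chi$. If $\pi$ is commutative, then $X$ is spherical.
\end{enumerate}
\end{prop}
\begin{proof}
(i) All $Z_X$-translates of $\pi$ define the same bracket on invariants.

(ii) In the symmetric case $\m\cap e^v\m$ is the Cartan subspace $\m^v$. Since $e^v$ acts trivially on it, (\ref{point}) holds. In the second case $\bC[X\times X]^G$ has a basis of functions $f_\lambda\in V_{\lambda^*}^K\otimes V_\lambda^K$ equal to $1$ on the diagonal. Exchanging the two factors sends $f_\lambda$ to $f_{\lambda^*}=f_\lambda$, and it reverses the sign of the bracket.

(iii) The moment map of the symplectic variety $(X\times X,\pi\oplus-\pi)$ takes the value $\pm(\chi-g\chi)$ at $(o,go)$. Hence the kernel of $\pi_o-\pi_{go}$ on $\m\cap g\m$ has dimension $\dim\g^{\chi-g\chi}-\dim(\mk\cap g\mk)$. For $g=e^{sv}$ with $s$ small, this is at most $\dim\g^{[\chi,v]}-\dim\mk^v$ by semicontinuity. As $\ad\chi$ is an automorphism of the $K$-module $\m$, the last number is $\rk X$ by (\ref{KP}). So (\ref{point}) forces $\kappa(X)=0$.
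\end{proof}

\section{The factorizable case.}
We first consider an arbitrary reductive Lie algebra $\md$ with a nondegenerate invariant form. By \cite[Theorem 1]{De}, which extends \cite{Ka}, each Lagrangian subalgebra $\ml$ is attached to a parabolic subalgebra of $\md$ and is the sum of three pieces: the nilradical, a Lagrangian subspace of the center of a Levi factor, and the graph of a form-reversing isomorphism between two complementary ideals of the semisimple part of that factor. By the Bruhat decomposition, the algebraic group generated by the first and third pieces has finitely many orbits on the flag variety of $\md$.

In particular, the Borel subalgebras $\be$ with $\ml+\be=\md$ form a nonempty Zariski open set. It is connected, so it is a single orbit of the analytic group of $\ml$. The image $\mf v(\ml)$ of $\ml\cap\be$ in the abstract Cartan algebra $\mf j=\be/[\be,\be]$ is therefore a Lagrangian subspace independent of the choice of such a $\be$. The induction in the next proof is of the kind used in \cite{De,LY}.

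\begin{prop}\label{lagr}
Any two Lagrangian subalgebras of $\md$ satisfy
$$
\dim(\ml_1\cap\ml_2)\ \ge\ \dim\big(\mf v(\ml_1)\cap w_0\mf v(\ml_2)\big).
$$
\end{prop}
\begin{proof}
We use induction on $\dim\md$. The statement is symmetric in $\ml_1,\ml_2$, and by semicontinuity we may replace $\ml_2$ by a generic conjugate.

Suppose that $\ml_1$ lies in a proper parabolic subalgebra $\p=\md'\oplus\mf u$, so that $\ml_1\supset\p^\perp=\mf u$. We may assume that $\ml_2+\be=\md$ for a Borel subalgebra $\be\subset\p$. Identify the abstract Cartan algebras of $\md$ and $\md'$ using Borel subalgebras contained in $\p$. The images $\ml_i'$ of $\ml_i\cap\p$ in $\md'$ are Lagrangian subalgebras, $\ml_1\cap\ml_2$ maps onto $\ml_1'\cap\ml_2'$, and $\mf v(\ml_2')=\mf v(\ml_2)$. To compute $\mf v(\ml_1)$ we can use $\be'\oplus\mf u^-$, where $\ml_1'+\be'=\md'$ and $\mf u^-$ is opposite to $\mf u$. This gives $\mf v(\ml_1)=w_0w_0'\mf v(\ml_1')$, with $w_0'$ the longest element for $\md'$. Hence
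$$
\mf v(\ml_1)\cap w_0\mf v(\ml_2)=w_0w_0'\big(\mf v(\ml_1')\cap w_0'\mf v(\ml_2')\big),
$$
and the induction hypothesis applies.

Suppose now that neither subalgebra lies in a proper parabolic. Write $\bC^\times$ as a disjoint union of a set and its negative. Sorting the simple ideals by the ratio of the given form to the Killing form gives $[\md,\md]=\md_+\oplus\md_-$. Then $\ml_i$ is the sum of a central subspace $\mf z_i$ and the graph of an isomorphism $\gamma_i:\md_+\to\md_-$. The space $\mf v(\ml_i)$ is the sum of $\mf z_i$ and the graph of $w_0\gamma_i:\mf j_+\to\mf j_-$, and it is $w_0$-stable. With $\tau=\gamma_2^{-1}\gamma_1$, the claim becomes $\dim\md_+^\tau\ge\dim\mf j_+^\tau$. For a generic conjugate of $\ml_2$ the automorphism $\tau$ is semisimple. It then preserves a Borel subalgebra and a Cartan subalgebra in it, and the claim follows.
\end{proof}

Next we express (\ref{dual}) for spherical $X$ in terms of Lie algebras. Take a generic real $v\in\m$. Let $\mf s=\mk^v$, and let $\mf a$ be its orthogonal complement in $\g^v$. By (\ref{KP}), $\mf a$ is central in $\g^v$ and has dimension $\rk X$. Let $\n^\pm$ be the sums of the positive and the negative eigenspaces of $-i\ad v$. If $x\in\mk\cap(\g^v\oplus\n^\pm)$, then $\langle[v,x],\bar x\rangle=\langle v,[x,\bar x]\rangle=0$, which forces $x\in\mf s$. Also (\ref{KP}) gives $\dim\n^\pm=\dim\mk/\mf s$. Therefore
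\begin{equation}\label{iwasawa}
\g=\mk\oplus\mf a\oplus\n^+=\mk\oplus\mf a\oplus\n^- .
\end{equation}
Let $\beta_\pm\in\wedge^2\mf a$ be the images of $\pi$ under the two projections onto $\mf a$.

Let $T\subset K$ be a torus whose Lie algebra $\mf t$ is a Cartan subalgebra of $\mf s$. Choose opposite Borel subgroups $B^\pm$ whose Lie algebras contain $\mf t\oplus\mf a\oplus\n^\pm$. Both have an open orbit through $o$. The weights of $B^+$-eigenfunctions vanish on $\mf t$, so they span $\mf a^*$. The logarithmic differential at $o$ of a $B^\pm$-eigenfunction of weight $\lambda$ vanishes on $\n^\pm$ and equals $-\lambda$ on $\mf a$. Thus $\beta(\lambda,\mu)=\beta_+(\lambda,\mu)$. Translation by $w_0$ turns a $B^+$-eigenfunction of weight $\lambda^*$ into a $B^-$-eigenfunction of weight $-\lambda$, so $\beta(\lambda^*,\mu^*)=\beta_-(\lambda,\mu)$. We conclude that
\begin{equation}\label{pm}
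\pi\text{ is balanced}\iff\beta_+=\beta_- .
\end{equation}

\begin{thm}\label{fact}
For a factorizable quasi-Poisson bivector $\pi$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\pi$ is commutative;
\item[(ii)] $\pi$ is balanced;
\item[(iii)] $X$ is spherical and $\beta_+=\beta_-$.
\end{enumerate}
\end{thm}
\begin{proof}
Put $\ml=\ml_\pi$. The map $x+\ep\xi\mapsto(x+\sqrt t\xi,x-\sqrt t\xi)$ identifies $\md$ with $\g\oplus\g$. It takes $\g$ to the diagonal, and $\be[\ep]$ to $\be\oplus\be$ for every Borel subalgebra $\be\subset\g$. Proposition \ref{lead} shows that (i) implies (ii).

Assume (ii), and let $N$ be the unipotent radical of a Borel subgroup $B$. A $B$-invariant rational function is a ratio of highest weight functions of equal weight. By (\ref{logcan}) it commutes with $\bC[X]^N$, and hence with the fraction field $\bC(X)^N$. By Rosenlicht's theorem, differentials of rational invariants span the conormal spaces of generic orbits. Moving a generic point to $o$, we find that
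$$
\pi(\m\cap\n)\subset\mk+\n
$$
for a generic Borel subalgebra $\be$ with nilradical $\n$. So each $\xi\in\m\cap\n$ occurs in an element $x+\ep\xi$ of $\ml\cap\n[\ep]$. On the other hand, one of the finitely many orbits described above contains a dense open subset of the diagonal in $G/B\times G/B$. This gives $\g\subset\ml+\be[\ep]$ for generic $\be$, or equivalently $\ml\cap\n[\ep]\subset\g$. Hence $\m\cap\n=0$, that is, $\mk+\be=\g$. With (\ref{pm}) this proves (iii).

Assume (iii). Take $v$ small, and let $g=e^v$, an element of $G^T$. The subalgebra $\ml^T$ is Lagrangian in $\md^T$. Put $\be^\pm=\mf t\oplus\mf a\oplus(\n^\pm)^T$, so that $\be^\pm[\ep]$ are opposite Borel subalgebras of $\md^T$. By (\ref{iwasawa}), $\n^\pm$ meets both $\mk$ and $\m$ trivially. Hence $\ml\cap\n^\pm[\ep]=0$ and $\ml^T+\be^\pm[\ep]=\md^T$.

Let $x+\ep\xi\in\ml^T\cap\be^\pm[\ep]$. Then $\xi$ lies in $(\mk+\n^\pm)^\perp\simeq\mf a^*$, and $\langle x,\eta\rangle=\beta_\pm(\xi,\eta)$ for every $\eta$ in that space. Comparing dimensions, we see that the image of $\ml^T\cap\be^\pm[\ep]$ in $(\mf t\oplus\mf a)[\ep]$ is
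$$
\mf t\oplus\{\beta_\pm\xi+\ep\xi:\xi\in\mf a\}.
$$
Thus $\beta_+=\beta_-$ says that $\mf v(\ml^T)=w_0\mf v(\ml^T)$. Proposition \ref{lagr} now gives
$$
\dim(\ml^T\cap g\ml^T)\ge\dim\mf t+\rk X .
$$
The map $x+\ep\xi\mapsto\xi$ on this intersection has kernel $\mf s^T=\mf t$. Its image lies in the kernel of $\pi_o-\pi_{go}$ on $\m\cap g\m$, because both forms send $(\xi,\eta)$ to $\langle x,\eta\rangle$. Since $\dim(\m\cap g\m)=\rk X$, we obtain (\ref{point}).
\end{proof}

\section{Isotropy representations.}
When $t$ has a kernel we need two splitting results. Both use the following standard fact on symmetric pairs. Suppose that the orthogonal complement of a subspace $W\subset\g_c$ is a subalgebra containing $[W,W]$. Then $\e=W\oplus[W,W]$ is an ideal of $\g_c$, and $\e^\perp$ is the kernel of the action of that subalgebra on $W$. In the proofs of this section we work with compact forms and omit the subscript $c$.

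Let $X_e$ be the product of all direct factors of $X$ of the form $SL_{2n+1}/Sp_{2n}$, $n\ge1$. These are spherical \cite{Kr}, so $X_e\subset X_{\sph}$.

\begin{prop}\label{exc}
If $\pi$ is commutative and $z\in\m^K$, then $z\cdot\pi$ is tangent to $X_e$.
\end{prop}
\begin{proof}
The bivectors whose bracket vanishes on $\bC[X]^K$ form an $A$-module stable under complex conjugation. Let $\mathcal N$ be the sum of its nontrivial irreducible submodules. Letting $A$ act on the first factor of $X\times X$ only, we see that $(z\cdot\pi)\oplus0$ has zero bracket on invariants. Thus $z\cdot\pi\in\mathcal N$, and it suffices to show that every real $J\in\mathcal N$ is tangent to $X_e$.

By reductivity, each homogeneous element of $\bC[\m]^K$ is the lowest Taylor term at $o$ of an element of $\bC[X]^K$. Hence $\langle J\nabla p,\nabla q\rangle=0$ for all $p,q\in\bC[\m]^K$. Let $v_W$ denote the orthogonal projection of $v$ to a $K$-submodule $W\subset\m$, and take $p=|v_W|^2$. We find that the vector field $v\mapsto Jv_W$ annihilates $\bC[\m]^K$. Applying it to $|v|^2$ gives $JW\subset W$.

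Let $W$ be an irreducible submodule on which some real $J\in\mathcal N$ is nonzero, and let $W'$ be its orthogonal complement in $\m$. We must show that $W$ is tangent to $X_e$. There is no nonzero intertwiner $\psi:W\to W'$, since our vector field would not annihilate $\langle\psi v_W,v\rangle$. So $W$ is stable under $\m^K$. As $\mathcal N=\m^K\cdot\mathcal N$, we can choose real $z$ and $J$ with $[\ad z,J]\ne0$ on $W$. Therefore $\End_KW=\bH$, and the restrictions of $J$ and $[\ad z,J]$ generate $\mf{sp}(1)$. We have shown:
\begin{equation}\label{sp1}
\bC[\m]^K\text{ is fixed by }Sp(1)\text{ acting on }W\text{ alone.}
\end{equation}

Regard $W$ as a complex module by means of $i\in\bH$, and let $w$ be a highest weight vector, of weight $\lambda$. Invariants separate orbits, so $jw\in[\mk,w]$ by (\ref{sp1}). Since $jw$ has weight $-\lambda$, the weight $2\lambda$ is a root. Only the long roots of type $C_n$, $n\geq1$, are divisible by two in the weight lattice. So $\mk=\mk_1\oplus\mk_2$, where $\mk_1=\mf{sp}(n)$ acts on $W=\bH^n$ in the standard way and $\mk_2$ acts trivially.

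Every $K$-equivariant polynomial map $\psi$ from $W'$ to $W$ or to $\mk_1$ is zero. Otherwise $\langle\psi(v_{W'}),v_W\rangle$ or $\langle[\psi(v_{W'}),v_W],iv_W\rangle$ would be a nonzero invariant changing sign under $-1$ or $j$ respectively. We apply this to the components of $v\mapsto[v,[z,v]]$. Let $W_0$ and $W_1$ be the kernel and the image of $\ad z$ on $W'$.

The $\mk_1$-component shows that the symmetric operator $\ad y\ad z$ vanishes on $W'$ for $y\in\mk_1$. So $\mk_1$ acts trivially on $W_1$, and consequently $[W_1,W_1]\perp W$. The $W$-component then shows that $[W_0,W_1]\perp W$. Finally, $\ad z$ acts on $W$ as a nonzero imaginary quaternion. Comparing its eigenvalues gives $[W_0,W_0]\perp W$ and $[W,W]\perp W$. Thus $\mk\oplus W'$ is a subalgebra containing $[W,W]$. So $\e=W\oplus[W,W]$ is an ideal, and $\mk_2\subset\e^\perp$. Also $\mk_1\subset\e$, for otherwise its two projections would put a copy of the $K$-module $\mk_1$ in $W'$. Hence $(\e,\mk_1)$ is a direct summand of $(\g,\mk)$.

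The compact symmetric space of $(\e,[W,W])$ has dimension $4n$. It has rank one, because $Sp(n)$ is transitive on the unit sphere of $W$. It is not the Cayley plane, as $\mf{sp}(4)\not\subset\mf{so}(9)$. It is not a sphere with $n\ge2$, as $W_1$ would then contain the nontrivial $\mk_1$-module $[z,\mf{so}(W)]\simeq\wedge^2\bC^{2n}$.

Suppose that it is $\bH P^n$, which includes $S^4$. Our direct factor is then the unit sphere of $\bH^{n+1}$. At a point $x$, the operator $J$ acts on $(x\bH)^\perp$ as right multiplication by a nonzero imaginary quaternion. The four real components of the last coordinate are $K$-invariant, and where they vanish their gradients span a quaternionic line in $(x\bH)^\perp$. So they do not commute, contrary to $J\in\mathcal N$. The only remaining space is $\bC P^{2n}$, for which the factor is $SU(2n+1)/Sp(n)$.
\end{proof}

\begin{prop}\label{split}
Let $K\subset F\subset G$ be connected reductive groups, let $\q=\f^\perp$, and suppose that $\bC[\q]^K=\bC[\q]^F$. Let $\f_1$ be a simple ideal of $\f$ with $\f_1^K\ne0$. Then $\f_1$ lies in a simple ideal $\e$ of $\g$ such that
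$$
\f=(\f\cap\e)\oplus(\f\cap\e^\perp),
$$
and $\f\cap\e$ is either $\e$ or a semisimple symmetric subalgebra of maximal rank in $\e$.
\end{prop}
\begin{proof}
Choose a real $y\ne0$ in $\f_1^K$. If $\psi:\q\to\f_1$ is an $F$-equivariant polynomial map, then $\langle\psi,y\rangle$ is $K$-invariant. It therefore equals its average over $F$, which is zero. The conjugates of $y$ span $\f_1$, so
\begin{equation}\label{cov}
\text{every $F$-equivariant polynomial map }\q\to\f_1\text{ vanishes.}
\end{equation}
If $[\f_1,\q]=0$, we take $\e=\f_1$. Otherwise write $\q=\bigoplus W_i$ as an orthogonal sum of irreducible $F$-modules, and let $W$ be any summand on which $\f_1$ acts nontrivially. The function $|[y,v]|^2$ is $F$-invariant, so $(\ad y)^2$ is a nonzero scalar on $W$. Comparing eigenvalues gives $[W,W]\perp W$.

Let $w'$ lie in another summand, and let $P$ be the skew operator $w\mapsto[w',w]_W$ on $W$. By (\ref{cov}), $\langle Pw,[x,w]\rangle=0$ for all $x\in\f_1$, so $P$ anticommutes with $\ad\f_1$. It then also commutes with $\ad[\f_1,\f_1]=\ad\f_1$, whence $P=0$. Thus $[W,W]\subset\f$.

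Now let $W_i,W_j$ be summands different from $W$. We claim that $[W_i,W_j]\perp W$. For $i\ne j$, apply (\ref{cov}) to $\langle[x,w],[w_i,w_j]\rangle$. For $i=j$, either $[W_i,W_i]\subset\f$ by the preceding argument, or $\f_1$ acts trivially on $W_i$ and hence on $[W_i,W_i]$. This proves the claim. The orthogonal complement of $W$ is therefore a subalgebra, so $\e=W\oplus[W,W]$ is an ideal. It splits $\f$ as required, and $\f\cap\e=[W,W]\supset\f_1$.

The symmetric pair $(\e,[W,W])$ is irreducible. If $\e$ were not simple, we would have $W\simeq\f_1$, contradicting (\ref{cov}). A nonzero central element $y'$ of $[W,W]$ would also contradict (\ref{cov}), through the expression $\langle[x,w],[y',w]\rangle$. Finally $\e^y\subset[W,W]$, so the rank is maximal.
\end{proof}

\section{Proof of the criterion.}
We shall prove the following two statements about a quasi-Poisson bivector $\pi$.
\begin{enumerate}
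\item[(A)] If $\pi$ is commutative, then it is tangent to $X_{\sph}$.
\item[(B)] If $X$ is spherical and $\pi$ is balanced, then $\pi$ is commutative.
\end{enumerate}

Let us first deduce Theorem \ref{main}. Necessity follows from (A) and Proposition \ref{lead}. Conversely, assume (a), and write $X=X_e\times X'$. For $z\in\Lie Z_{X'}$, the bivector $z\cdot\bar r$ is commutative by Proposition \ref{easy}(i). So $z^2\cdot\bar r$ is tangent to $X_e$ by Proposition \ref{exc}, and $z^3\cdot\bar r=0$. Since $Z_{X'}$ is a torus, it preserves $\bar r$. Now $X_{\sph}=X_e\times X'_{\sph}$ is a spherical orbit of a connected normal subgroup of $G\times Z_{X'}$. Proposition \ref{normal} gives (\ref{logcan}) and reduces sufficiency to (B).

\begin{proof}[Proof of (A) and (B)]
Write $G=G'\times G''$, where $\g''=\ker t$ is semisimple and $t$ is invertible on $\g'$. The projection $\md\to\g''$ is a homomorphism. The image of $\ml_\pi$ under it shows that
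$$
\f_\pi=\g'+\mk+\pi(\m)
$$
is a subalgebra of $\g$. Let $F=G'\times F''$ be the smallest algebraic subgroup whose Lie algebra $\f$ contains $\f_\pi$. Recall that $[\f,\f]=[\f_\pi,\f_\pi]$.

\smallskip
\emph{Step 1: we may assume that $F$ is reductive.}
Suppose it is not. By the Borel-Tits theorem, $F''$ lies in a parabolic subgroup $P\subset G''$ whose unipotent radical contains that of $F''$. The projection of $K$ to $G''$ lies in a Levi subgroup of $P$. So $P$ is defined by a cocharacter $\gamma$ commuting with $K$. The limit $\pi_1=\lim_{s\to0}\gamma(s)\cdot\pi$ exists and is quasi-Poisson with the same $t$. The algebra $\f_{\pi_1}$ lies in the image of $\f$ in the Levi factor of $\g'\oplus\p$, so $\pi_1$ has a group $F$ of smaller dimension.

Moreover $\pi-\pi_1=z\cdot\pi'$, where $z\in\m^K$ generates the action of $\gamma$ and $\pi'$ is a linear combination of the $\gamma(s)\cdot\pi$. In case (A), both $\pi_1$ and $\pi'$ are commutative, and $\pi-\pi_1$ is tangent to $X_{\sph}$ by Proposition \ref{exc}. In case (B), $\pi-\pi_1$ is commutative by Proposition \ref{easy}(i), so $\pi_1$ is balanced. In both cases it is enough to treat $\pi_1$, and we iterate.

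From now on $F$ is reductive and $K_c\subset F_c\subset G_c$. Put $\q=\f^\perp$ and $M=F/K$. The bivector $\pi$ is tangent to the fibers of $X\to G/F$.

\smallskip
\emph{Step 2: $\bC[\q]^K=\bC[\q]^F$.}
In case (B), $V_\lambda^F\ne0$ implies $V_\lambda^K=V_\lambda^F$. Thus $\bC[G/F]^K=\bC[G/F]^F$, and we pass to lowest Taylor terms.

In case (A), let $S_v\subset F_c$ be the stabilizer of $v\in\q_c$. We prove more:
\begin{equation}\label{fiber}
\begin{gathered}
C^\infty(M_c\times M_c)^{S_v}\text{ has zero bracket,}\\
\text{and }S_v\text{ is transitive on }M_c .
\end{gathered}
\end{equation}
After shrinking $v$, the group $S_v$ is the stabilizer in $G_c$ of the point $(F_c,e^vF_c)$ of $(G_c/F_c)^2$. The map $(x,y)\mapsto(x,e^vy)$ identifies $M_c\times M_c$ with the fiber over this point, respecting $S_v$ and the bivectors. Smooth $S_v$-invariant functions on the fiber extend to smooth $G_c$-invariant functions on $X_c\times X_c$. This gives the first assertion.

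Now let $h\in\bC[M]^{S_v}$. Let $f(x,y)$ be a smooth $F_c$-invariant function which near the diagonal is the squared distance for an invariant metric. Then $h(x)$ commutes with $f$, and as $y$ varies the differentials $d_xf$ span $T_x^*M$. Hence $\pi(dh,\cdot)=0$. As a function on $F$, therefore, $h$ is invariant under infinitesimal right translations by $\mk+\pi(\m)$. It is also invariant under the normal subgroup $G'$, because $G'_c\subset S_v$. By the minimality of $F$ it is constant. This proves (\ref{fiber}). In particular $F_cv=K_cv$ for all $v\in\q_c$, so the invariants coincide.

\smallskip
\emph{Step 3: the form of $\pi$.}
Write $\f=\g'\oplus\mf c\oplus\f_s$, where $\mf c$ is the center of $\Lie F''$ and $\f_s$ is its semisimple part. The restriction $\pi|_M$ is quasi-Poisson for $F$. Its Lagrangian subalgebra $\ml$ lies in $\md_1\oplus\f_s[\ep]$, where $\md_1=(\g'\oplus\mf c)[\ep]$ is reductive and $\ep^2=0$ on $\f_s$. It projects onto $\f_s$, so $\ml\cap\ep\f_s=0$.

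The kernel of this projection therefore maps isomorphically to a Lagrangian subalgebra $\ml_1\subset\md_1$, which is an ideal in the image $\ml_1'$ of $\ml$ in $\md_1$. The algebra $\ml_1'/\ml_1$ is a quotient of $\f_s$. It is also solvable, since $\ml_1$ and some Borel subalgebra span $\md_1$. Thus $\ml_1'=\ml_1$, and taking orthogonal complements gives $\ml=\ml_1\oplus\ml_2$ with $\ml_2\subset\f_s[\ep]$. Here $\ml_2$ is the graph of a derivation of $\f_s$, so
$$
\ml_2=\{x+\ep[\chi,x]:x\in\f_s\}
$$
for some $\chi\in\f_s$. It follows that $\mk=(\mk\cap(\g'\oplus\mf c))\oplus\f_s^\chi$. Likewise $\pi$ is the sum of a bivector supported in $\g'\oplus\mf c$ and, up to sign, the Kirillov-Kostant bivector of the orbit of $\chi$ in $\f_s$. Note that $\chi$ is central in $\mk$, and hence semisimple.

\smallskip
\emph{Step 4: we may assume that $\chi=0$.}
Suppose that $\chi$ has a nonzero component in a simple ideal $\f_1$ of $\f_s$. This component is $K$-fixed, so Proposition \ref{split} provides a simple ideal $\e\subset\g''$ for which $\f\cap\e$ is an ideal of $\f_s$. By Step 3, both $\mk$ and $\pi$ split along $\g=\e\oplus\e^\perp$. Statements (A) and (B) may be proved for the two factors separately. We treat the first factor, and so suppose that $\g=\e$.

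In case (B), $\mk$ is a spherical subalgebra of maximal rank. By Kr\"amer's list, recalled in section 7, either it is symmetric or $w_0=-1$. So Proposition \ref{easy}(ii) applies.

In case (A), let $S$ be the complexification of $S_v^\circ$ for generic $v$. By (\ref{fiber}), $M$ is a homogeneous Hamiltonian $S$-variety, hence covers an adjoint orbit of $S$, and its bivector is commutative for $S$. By Proposition \ref{easy}(iii), $M$ is spherical for $S$. If $F=G$, we are done. Otherwise $G/F$ is symmetric. By the Iwasawa decomposition, some Borel subgroup of $G$ then has an open orbit through the base point of $G/F$, with stabilizer containing a Borel subgroup of $S$. So $X$ is spherical in this case too.

Removing such factors one at a time, we arrive at $\chi=0$.

\smallskip
\emph{Step 5: conclusion.}
Now $\f_s\subset\mk$. Let $C$ be the torus with Lie algebra $\mf c$. Then $M$ is an orbit of $G'\times C$, and $\pi|_M$ is factorizable for this group. Right translation by $C$ preserves $\pi$, and on $M$ it agrees with left translation.

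In case (B), $C$ acts on the right through $A=Z_X$. The space $M$ is spherical, because every irreducible $F$-module occurs in an irreducible $G$-module. So $\pi|_M$ is balanced by Proposition \ref{normal}(ii), and commutative by Theorem \ref{fact}. Proposition \ref{normal}(i) shows that $\pi$ is commutative.

In case (A), the groups $S_v^\circ$ for generic $v$ are conjugate in $F_c$. So they all act on $M$ as the compact form of $G'\times C_0$ does, for a single subtorus $C_0\subset C$. On each of the generic fibers of Step 2, diagonal right translation by an element of the compact form of $C_0$ agrees with the action of an element of $S_v$. The $G_c$-translates of these fibers fill an open subset of $X_c\times X_c$. Thus $C_0$ fixes $\bC[X\times X]^G$, and it acts through $Z_X$. By (\ref{fiber}), $M$ is the orbit of the image of $G'\times C_0$ in $G\times Z_X$, which is a normal subgroup, and $\pi|_M$ is commutative for this subgroup. It is also factorizable for it, since $\phi\in\wedge^3\g'$. Theorem \ref{fact} shows that this orbit is spherical. Hence $M\subset X_{\sph}$.
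\end{proof}

\section{Simple groups.}
In this section $G$ is simple, so that every Poisson-Lie structure on it is coboundary.

\begin{prop}\label{center}
If $G$ is simple, then $\dim Z_X\le1$.
\end{prop}
\begin{proof}
Put $\mf z=\Lie Z_X\subset\m^K$. An element $z\in\mf z$ is determined by the scalars $\ell_z(\lambda)$ by which it acts on the spaces $V_\lambda^K$. The function $\ell_z$ is additive, and $\ell_z(\lambda^*)=-\ell_z(\lambda)$. So $\dim\mf z$ is at most the number of two-element orbits of $-w_0$ on the Dynkin diagram. This leaves types $A$ and $E_6$.

Suppose that $\dim\mf z\ge2$. Let $\g_0\supset\mk$ be the centralizer of $\mf z$, and let $v$ be a generic real element of $\g_0^\perp$. Conjugation by $Z_X$ fixes $\bC[X]^K$, and hence $\bC[\m]^K$, so $[\mf z,v]\subset[\mk,v]$. Since $\mk\perp\mf z$, the stabilizer $\g_0^v$ projects orthogonally onto $\mf z$. We reach a contradiction by showing that its projection to the center of $\g_0$ has dimension at most one.

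In type $A$, the algebra $\g_0$ is block diagonal for a decomposition $U_1\oplus\dots\oplus U_k$ with $k\ge3$. Let $U_1$ be the largest block. For $i\ge2$, choose $j\ne1,i$. The products of blocks $v_{i1}v_{1i}$ and $v_{ij}v_{ji}$ generate $\End U_i$ for generic $v$: the first can be made diagonal with distinct entries, and the second can independently be given no zero entry. So an element of $\g_0^v$ is scalar on each $U_i$ with $i\ge2$. These scalars agree because the $v_{ij}$ are nonzero, and their common value determines the trace on $U_1$.

In type $E_6$ we compare Killing forms, as in \cite{AVE}. A principal stabilizer acts trivially on the normal space to its orbit. So, as a $\g_0^v$-module, $\g_0^\perp$ is the sum of $\g_0/\g_0^v$ and a trivial module. The simple factors of $\g_0$ have rank at most $4$, and hence Coxeter number at most $6$, half that of $E_6$. Let $s\in\g_0^v$ be real, with component $s'$ in $[\g_0,\g_0]$. Then
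$$
-\mathrm{tr}_{\g}(\ad s)^2\le-2\,\mathrm{tr}_{\g_0}(\ad s')^2\le-\mathrm{tr}_{\g}(\ad s')^2 .
$$
This forces $s=s'$.
\end{proof}

\begin{thm}\label{simple}
Let $G$ be a simple complex Poisson-Lie group, and $K$ a reductive subgroup such that $\mk$ is a coideal Lie subalgebra. Then $\bC[K\backslash G/K]$ is Poisson commutative if and only if $\bar r=0$ or, up to isomorphism, $(\g,\mk)$ is one of the following:
\begin{enumerate}
\item a Hermitian symmetric pair;
\item $(\mf{so}_{2n+1},\mf{gl}_n)$;
\item $(\mf{sp}_{2n},\bC\oplus\mf{sp}_{2n-2})$;
\item $(\mf{so}_8,G_2)$;
\item $(G_2,\mf{sl}_3)$;
\item $(\mf{sl}_{2n+1},\mf{sp}_{2n})$, subject to $\bar r\in\wedge^2\p_+\oplus\wedge^2\p_-$, where $\p_+$ and $\p_-$ are the off-diagonal parts of the last column and the last row.
\end{enumerate}
\end{thm}
\begin{proof}
If $X$ is not spherical, then $X_{\sph}$ is an orbit of $Z_X$ and has dimension at most one. Theorem \ref{main} then says that commutativity is equivalent to $\bar r=0$.

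Symmetric pairs are covered by Proposition \ref{easy}(ii), and only the Hermitian ones carry a nonzero bivector. By Kr\"amer \cite{Kr}, the other spherical pairs with $\mk\neq\g$ fall into three groups.
\begin{itemize}
\item[I.] The pairs (2)--(5), $(\mf{so}_7,G_2)$ and $(\mf{so}_9,\mf{spin}_7)$.
\item[II.] $(\mf{sl}_{p+q},\mf{sl}_p\oplus\mf{sl}_q)$ with $p>q$ and $p\ge3$, $(\mf{so}_{4n+2},\mf{sl}_{2n+1})$, $(E_6,\mf{so}_{10})$ and $(\mf{sl}_{2n+1},\mf{sp}_{2n})$.
\item[III.] $(\mf{sl}_{2n+1},\bC\oplus\mf{sp}_{2n})$ with $n\ge2$, and $(\mf{so}_{10},\bC\oplus\mf{spin}_7)$.
\end{itemize}
In group I we have $w_0=-1$, so every bivector is commutative. For its last two pairs, $\m$ is $\bC^7$ and $\bC^7\oplus\bC^8$, and there is no nonzero bivector.

In groups II and III, $\mk$ lies in the middle term of a grading $\g=\p_-\oplus\g_0\oplus\p_+$ defined by a fundamental weight $\omega$. Normalize the form so that roots have square length $2$, take dual root vectors $E_{\pm\alpha}$, and put
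$$
J=\sum_{E_\alpha\in\p_+}(E_\alpha\otimes E_{-\alpha}-E_{-\alpha}\otimes E_\alpha).
$$
Except for $(\mf{sl}_{2n+1},\mf{sp}_{2n})$, the $K$-modules $\g_0/\mk$, $\p_+$ and $\p_-$ are irreducible and pairwise non-isomorphic, so $J$ spans the bivectors. For the exceptional pair one must add the lines $(\wedge^2\p_\pm)^K$. These have nonzero weights for $Z_X$, so they are commutative by Proposition \ref{easy}(i). It remains to prove that $J$ is never balanced.

For $K$-eigenvectors $u\in V_\mu$ and $v\in V_\lambda$, sphericity gives $\{u,v\}=b(u,v)uv$ in $R$, where $b$ is skew and additive with respect to products. If $v$ is $K$-fixed, let $v^*$ be a nonzero $K$-fixed vector of the dual module. Were $J$ balanced, we would have $b(u^*,v^*)=b(u,v)$ for fixed vectors, and in particular $b(v,v^*)=0$.

Let $u_+\in V_\omega$ be a highest weight vector, and $u_-\in V_{\omega^*}$ a lowest weight vector. Let $\Omega$ and $\Omega_0$ be the Casimir tensors of $\g$ and $\g_0$. Since $\p_\pm u_\pm=0$, we have $J(u_\pm\otimes v)=\pm(\Omega_0-\Omega)(u_\pm\otimes v)$. On the Cartan component of $V_\mu\otimes V_\lambda$, the tensor $\Omega$ acts by $(\mu,\lambda)$. So if $v\in V_\lambda$ has eigenvalue $d(v)$ for the grading element, then
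\begin{equation}\label{bform}
b(u_+,v)=d(v)-(\omega,\lambda),\qquad b(u_-,v)=d(v)+(\omega^*,\lambda).
\end{equation}

In group II the vectors $u_+$ and $u_-=u_+^*$ are $K$-fixed, and $b(u_+,u_-)=-(\omega,\omega+\omega^*)\ne0$.

For the first pair in group III, $u=u_+u_-$ is fixed and has self-dual weight. For fixed $v\in V_\lambda$, the number $b(u,v)=(\omega^*-\omega,\lambda)$ changes sign when $v$ is replaced by $v^*$. Take $v=e_1e_2^n$, where $e_k\in\wedge^k\bC^{2n+1}$ is a nonzero $Sp_{2n}$-fixed vector. Then $v$ is $K$-fixed, and
$$
\pm b(u,v)=(\omega_1-\omega_{2n},\omega_1+n\omega_2)=n-1\ne0 .
$$

For the second pair, $\g_0=\bC\oplus\mf{so}_8$ and $\omega=\omega^*=\omega_1$. The two half-spin modules of $\mf{so}_{10}$ contain $\mf{spin}_7$-fixed vectors $s_\pm$ with $d(s_\pm)=\pm\frac12$. The vector $J(s_+\otimes s_-)$ is $K$-fixed. It lies in the tensor square of that half-spin module of $\mf{so}_8$ which stays irreducible under $\mf{spin}_7$, so it is $\g_0$-fixed. The Cartan component $\wedge^4\bC^{10}$ has no $\g_0$-fixed vector, and hence $b(s_+,s_-)=0$. By (\ref{bform}), $b(u_\pm,s_\pm)=0$ and $b(u_-,u_+)=2$. The $K$-fixed vectors $v=u_-s_+^2$ and $v^*=u_+s_-^2$ thus satisfy $b(v,v^*)=2\neq0$.
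\end{proof}

\section{Examples.}
We check that no entry of the list is vacuous.

\begin{prop}
For each pair in Theorem \ref{simple} there is a Poisson-Lie structure for which $\mk$ is a coideal Lie subalgebra, $\bar r\ne0$, and the reflection Hamiltonians commute.
\end{prop}
\begin{proof}
In cases (1)--(3), $\mk$ is a standard Levi subalgebra, and we take the standard $r$-matrix $\sum_{\alpha>0}E_\alpha\wedge E_{-\alpha}$. In case (6) we take
$$
r=\sum_{i=1}^nE_{i,2n+1}\wedge E_{n+i,2n+1}\in\wedge^2\p_+ .
$$
It is $K$-invariant, and $[[r,r]]=0$ because $\p_+$ is abelian.

In cases (4) and (5), $\mk=\g^\sigma$ with $\sigma$ of order three. Choose a Borel subalgebra $\be=\mf t\oplus\n$ with $\be+\mk=\g$ and $\mf t\subset\be\cap\sigma\be$, and let $\n^-$ be opposite to $\n$. Let $\gamma$ be the finite order isometry of $\mf t$ induced by $\sigma:\be/\n\to\sigma\be/\sigma\n$. Lu's dimension formula for spherical twisted conjugacy classes \cite[Theorem 1.1]{Lu} states that
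$$
\dim X=\dim(\sigma\n\cap\n^-)+\rk(1-\gamma).
$$
Let $\gamma'$ equal $\gamma$ on the image of $1-\gamma$, and $-1$ on its kernel. Then
$$
\g^*=(\n\oplus\n^-)+\{(h,\gamma'h):h\in\mf t\}
$$
is a Lagrangian subalgebra of $\g\oplus\g$ complementary to the diagonal, so it defines a factorizable $r$. By Lu's formula its intersection with the graph of $\sigma$ has dimension $\dim X$. This intersection is orthogonal to $\mk$, so it is the whole annihilator of $\mk$ in $\g^*$. The annihilator is therefore a subalgebra, which means that $\mk$ is a coideal. Finally $\bar r\ne0$, since otherwise (\ref{cybe}) would give $[\m,\m]\subset\mk$.
\end{proof}

{\bf Remark. } The torus $Z_X$ cannot be left out of the definition of $X_{\sph}$. Let $Y=SL_5/SL_3$, the variety of two vectors and two covectors in $\bC^5$ whose matrix of pairings is the identity. It is not spherical. The invariants on $Y\times Y$ are generated by pairings, so the vector field $z$ which scales the vectors and inversely scales the covectors lies in $\Lie Z_Y$. On $SL_5\times SL_5$, let $z_1,z_2$ be its two copies. The triangular $r$-matrix $z_1\wedge z_2$ then gives commuting reflection Hamiltonians on $X=Y\times Y$, although $\bar r\ne0$ and $X$ has no spherical direct factor.

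\end{document}
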